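\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\fg{{\mathfrak g}}
\def\PSH{{\rm PSH}}
\def\Ric{{\rm Ric}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{The Remez--P\'olya problem on flag manifolds and fibration by
holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

In this paper we determine, on every flag manifold and in every
K\"ahler class, the largest possible volume of a sublevel set of a
quasi-plurisubharmonic function with given maximum. As applications,
we find the sets of least capacity among those of given volume, and the
best constant in the Remez inequality for holomorphic sections.

By a flag manifold we mean a quotient $X=G/P$ of dimension $n\ge1$,
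where $G$ is a simply connected complex semisimple Lie group and $P$ is
a parabolic subgroup. Fix a maximal compact subgroup $K$, and let $\mu$
be the $K$-invariant probability measure on $X$. Let
$\varpi_1,\dots,\varpi_r$ be the fundamental weights, and let $V_j$ be
the corresponding representations, with $K$-invariant Hermitian
products and unit highest weight vectors $v_j$. We write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$. Each K\"ahler
class on $X$ contains exactly one $K$-invariant form $\omega$. Its
pull-back to $G$ is
\begin{equation}\label{eq:omega}
\sum_j a_j\,dd^c\log|gv_j|^2
\end{equation}
for some real weight $\lambda=\sum a_j\varpi_j\neq0$ with all
$a_j\ge0$. Terms with $a_j=0$ are omitted from all such sums.

Let $\PSH(X,\omega)$ be the set of functions $\varphi\not\equiv-\infty$
whose sum with any local potential of $\omega$ is plurisubharmonic. The
basic example is $-D_x$, where $D_x$ is Calabi's diastasis
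\cite{Calabi} centered at $x=kP$, $k\in K$:
\begin{equation}\label{eq:diastasis}
D_x(gP)=\sum_j a_j\log\frac{|gv_j|^2}{|\la gv_j,kv_j\ra|^2}
\in[0,+\infty].
\end{equation}
Put $F(s)=\mu\{D_x\ge s\}$, which does not depend on $x$. We will prove

\begin{theo}\label{th:main}
Let $\varphi\in\PSH(X,\omega)$ with $\max_X\varphi=\varphi(x)=0$. Then
for every $s>0$,
\begin{equation}\label{eq:main}
\mu\{\varphi\le -s\}\le F(s).
\end{equation}
Equality holds for a given $s$ if and only if
$\max(\varphi,-s)=\max(-D_x,-s)$ on $X$.
\end{theo}

The bound is explicit. Let $R^+$ be the set of positive roots and
$\rho=\sum\varpi_j$. If $\xi_\beta$, $\beta\in R^+$, are independent
exponential random variables of mean one, then
\begin{equation}\label{eq:F}
F(s)={\rm Prob}\Big\{\sum_{\beta\in R^+}
\frac{\la\lambda,\beta^\vee\ra}{\la\rho,\beta^\vee\ra}\,\xi_\beta\ge s\Big\}.
\end{equation}
In particular, $F$ decreases continuously and strictly from $1$ to $0$.
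On a full flag manifold with $\lambda=\rho$ it equals
$e^{-s}\sum_{k<n}s^k/k!$. On the Grassmannian of $p$-planes in
$\CC^{p+q}$ with its Pl\"ucker class, the sum in (\ref{eq:F}) is
$\sum_{i\le p,\,j\le q}\xi_{ij}/(i+j-1)$.

Extremal problems of this kind go back to P\'olya \cite{Polya}, who
showed that discs have the least capacity among plane sets of given
area, and to Remez \cite{Remez}, who found how large a polynomial can
be on an interval if it is bounded on a subset of given length. Brudnyi
and Ganzburg \cite{BG} extended the latter result to real convex
bodies. For plurisubharmonic functions, the integrability theorem of
Skoda \cite{Skoda} and its uniform versions by Tian \cite{Tian} and
Zeriahi \cite{Zeriahi} give bounds of the form $Ce^{-cs}$. Further
estimates for sublevel sets and their applications can be found in
\cite{BJZ}, \cite{DS} and \cite{GZ}.

On $\CC\PP^1$, Theorem \ref{th:main} is a known consequence of the
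isoperimetric inequality. On $\CC\PP^n$, the inequality follows by
restriction to the lines through the maximum point; the sharp bound for
the mean of $\varphi$ there is due to Alexander \cite{Alexander}. This
approach stops already at quadrics and Grassmannians of rank two, where
the lines through a point fill only a proper subvariety. We know of no
earlier solution for a simple group $G$ unless $X$ is a projective
space. In a related problem, Lieb and Solovej \cite{LS} compared convex
integrals of homogeneous polynomials with given $L^2$ norm. Their
theorem also yields (\ref{eq:main}) on $\CC\PP^n$ when the degree tends
to infinity. For general groups, Zhang has recently obtained the sharp
bounds, under the $L^2$ normalization, for the entropy and for the
moments of order greater than one (see the account in \cite{Reuvers}).
We do not use these results.

Our next theorem answers the questions of P\'olya and Remez on $X$. For
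a measurable set $E\subset X$, put
\[
M(E)=\sup\big\{\max\nolimits_X\varphi\;\big|\;
\varphi\in\PSH(X,\omega),\ \varphi\le0\ {\rm on}\ E\big\}.
\]
The number $e^{-M(E)}$ is the Alexander--Taylor capacity of $E$ (cf.
\cite{Alexander}, \cite{GZ}).

\begin{theo}\label{th:capacity}
Let $0<\mu(E)<1$ and define $s$ by $F(s)=\mu(E)$. Then $M(E)\le s$.
Equality holds for the sets $\{D_x\ge s\}$, and any set for which it
holds differs from one of these by a null set. If $\omega$ is the Chern
form of a Hermitian line bundle $L$, then
\begin{equation}\label{eq:remez}
\max_X|f|^2\le e^{ks}\sup_E|f|^2,\qquad f\in H^0(X,L^k).
\end{equation}
The constant is best possible for every $k\ge1$ and every value of
$\mu(E)$.
\end{theo}

Thus, among polynomials of degree $k$ in the Pl\"ucker coordinates with
given maximum, the $k$-th power of a single minor is the most likely to
be small at a random point, whatever the threshold.

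There is also a consequence for volumes of analytic sets. Alexander and
Osserman \cite{AO} asked for the least volume of a minimal submanifold
of a ball through a prescribed point, and Brendle and Hung \cite{BH}
settled the question. For complex hypersurfaces, we can replace
Euclidean space by any cone of highest weight vectors.

\begin{coro}\label{co:area}
Let $\lambda$ be integral, embed $X$ in the projective space of the
irreducible representation $V_\lambda$, and let ${\cal C}$ be the part
of the cone over $X$ in the open unit ball. Let $\Sigma\subset{\cal C}$
be a closed analytic subset of pure dimension $n$, at distance
$\ell\in(0,1)$ from the origin. Then, for any unit vector $v$ of the
cone,
\[
{\rm Vol}(\Sigma)\ge{\rm Vol}\{w\in{\cal C}\mid\la w,v\ra=\ell\}
=\frac{\pi^n}{n!}\big(1-F(-\log\ell^2)\big)\int_X\omega^n.
\]
\end{coro}

These results rest on the following idea. A one-parameter subgroup of
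$G$ contracts a dense open subset of $X$ to the maximum point $x$. It
deforms $\varphi$ into $-D_x$ through a plurisubharmonic family. Along
such a family one would like to use the next theorem, which is due to
Berndtsson. Here $\Ric(\nu)=-dd^c\log\nu$ is the Ricci form of a volume
form $\nu$, and forms on $Z$ are also regarded as forms on $U\times Z$.

\begin{theo}\label{th:berndtsson}{\rm (\cite[Theorem 1.1]{Berndtsson})}
Let $Z$ be a Fano manifold with a smooth volume form $\nu$, and let
$U\subset\CC$ be open. If $\chi\in\PSH(U\times Z,\Ric(\nu))$ is locally
bounded, then $t\mapsto-\log\int_Ze^{-\chi(t,\cdot)}d\nu$ is
subharmonic on $U$.
\end{theo}

Obtaining a sharp constant from such subharmonicity along a
degeneration is the method of Berndtsson and Lempert \cite{BL}. It does
not apply directly, because the indicator function of a sublevel set is
not of the form $e^{-\chi}$. We get around this by fibering the
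manifold by holomorphic spheres. The sharp inequality on each sphere
replaces the indicator function by an exponential of the maximum of
$\varphi$ on that sphere, with no loss when $\varphi=-D_x$. For a
suitable fibration, this exponential satisfies the hypothesis of
Theorem \ref{th:berndtsson} on the base.

To make this precise, let $B\subset P$ be the Borel subgroup, $Y=G/B$
and $o=eB$. Formula (\ref{eq:omega}) defines a $K$-invariant form
$\omega_\lambda$ on $Y$ for every real weight $\lambda$. We need two
standard facts (see \cite[Chapter 8]{Besse}).
\begin{enumerate}
\item[(a)] The decomposition $T_oY=\bigoplus_{\beta\in R^+}\fg_{-\beta}$
is orthogonal for $\omega_\lambda$. On $\fg_{-\beta}$ the form is
$\la\lambda,\beta^\vee\ra$ times a positive form independent of
$\lambda$.
\item[(b)] For a parabolic subgroup $Q\supset B$, the Ricci form of the
$K$-invariant volume form on $G/Q$ is positive. It pulls back to
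$\omega_\kappa$, where $\kappa$ is the sum of the roots in the
nilradical of $Q$.
\end{enumerate}
It suffices to prove Theorem \ref{th:main} for functions in
$\PSH(Y,\omega_\lambda)$, with maximum at $o$. We keep the symbol $\mu$
for the invariant probability measure on $Y$, and write $D$ for the
pull-back of $D_{eP}$. We will often use that two
quasi-plurisubharmonic functions which agree almost everywhere are
equal.

Choose an index $i$ for which $a_i$ is \emph{largest}, and put
$a=a_i>0$. Then
\begin{equation}\label{eq:largest}
0\le a^{-1}\omega_\lambda\le\omega_\rho .
\end{equation}
Let $\alpha$ be the $i$-th simple root, let $P_\alpha\supset B$ be the
corresponding parabolic subgroup of semisimple rank one, and let
\[
\pi:Y\to Z=G/P_\alpha
\]
be the projection. Its fibers are projective lines. Let $\nu$ be the
invariant probability measure on $Z$. Fix $s>0$ and define, for
$\varphi\in\PSH(Y,\omega_\lambda)$,
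\[
\chi[\varphi](z)=\frac1a\max_{\pi^{-1}(z)}\,\max(\varphi+s,0),
\qquad I(\varphi)=\int_Ze^{-\chi[\varphi]}\,d\nu .
\]
The main step is the following comparison on the base.

\begin{theo}\label{th:base}
If $\varphi\in\PSH(Y,\omega_\lambda)$ and $\varphi\le0=\varphi(o)$,
then $I(\varphi)\le I(-D)$. If equality holds, then
$\chi[\varphi]=\chi[-D]$, and on each fiber over which this function is
positive, $\varphi$ attains its maximum at the point where $D$ attains
its minimum.
\end{theo}

We first explain how Theorem \ref{th:main} follows. Let $\sigma$ be the
Fubini--Study form of area one on $\CC\PP^1$. For points represented by
unit vectors, put $d_y(w)=-\log|\la w,y\ra|^2$. Then
$\sigma\{d_y\ge b\}=e^{-b}$ for $b\ge0$. The next lemma comes from the
classical level set method (see \cite{Bandle}, and \cite{Frank},
\cite{KNOT} for the sphere). We include a proof, since we need the
equality case without any smoothness.

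\begin{lemm}\label{le:line}
Let $u\in\PSH(\CC\PP^1,\sigma)$ with $u\le0=u(y)$, and let $b>0$. Then
$\sigma\{u\le-b\}\le e^{-b}$. If equality holds, then
$\max(u,-b)=\max(-d_y,-b)$.
\end{lemm}

\begin{proof}
Put $m(c)=\sigma\{u\le c\}$. We claim that for any
$u\in\PSH(\CC\PP^1,\sigma)$,
\begin{equation}\label{eq:monotone}
e^{-c_1}m(c_1)\le e^{-c_2}m(c_2)\qquad{\rm if}\quad c_1<c_2<\max u .
\end{equation}
Suppose first that $u$ is smooth. In the round metric of area one we
have $\Delta u\ge-4\pi$. At a regular value $c\in(\min u,\max u)$,
\[
m'(c)=\int_{u=c}\frac1{|\nabla u|},\qquad
\int_{u=c}|\nabla u|=-\int_{u>c}\Delta u\,d\sigma\le4\pi(1-m(c)).
\]
The isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi m(1-m)\le{\rm Length}\{u=c\}^2\le4\pi(1-m)\,m'.
\]
By Sard's theorem, $(\log m)'\ge1$ almost everywhere on this interval.
Since $m$ is nondecreasing and right continuous, (\ref{eq:monotone})
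follows.

In general, convolve $u$ with smooth approximate identities on $SU(2)$.
This gives smooth $u_k\in\PSH(\CC\PP^1,\sigma)$ converging to $u$ in
$L^1$. The maximum of $u$ is its essential supremum, so
$\max u_k>c_2$ for large $k$. Hence (\ref{eq:monotone}) holds at
continuity points of $m$, and at all points by right continuity.

Now let $u$ be as in the lemma. Letting $c_2\uparrow0$, we get
$m(c)\le e^c$ for $c<0$, which is the inequality.

If $m(-b)=e^{-b}$, then (\ref{eq:monotone}) forces $m(c)=e^c$ on
$[-b,0)$. So $\psi=\max(u,-b)$ and $\psi_0=\max(-d_y,-b)$ have the same
integral. Take a coordinate $w$ with $d_y=\log(1+|w|^2)$. Then
$h=u+d_y$ is subharmonic on $\CC$ and $h(0)=0$. Consequently the mean
of $\psi$ on every circle centered at $0$ is at least the value of
$\psi_0$ there, and equality must hold on almost every circle. As
$\psi\ge-b$, it follows that $\psi=-b$ on $\{d_y>b\}$, that is,
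$h\le d_y-b$ there. The maximum principle, applied to discs decreasing
to $\{d_y\le b\}$, gives $h\le0$ on that disc. Since $h(0)=0$, we have
$h=0$ in its interior. Thus $\psi=\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The subgroup $K_\alpha\cong SU(2)$ attached to $\alpha$ acts
transitively on the fiber through $o$. It fixes $v_j$ for $j\ne i$, and
the orbit of $v_i$ spans a plane $W\subset V_i$. So the fiber through
$ko$, $k\in K$, is identified with $\PP(kW)$, and $\omega_\lambda$
restricts to $a\sigma$. By uniqueness of the invariant measure, $\mu$
is the integral of these measures $\sigma$ with respect to $\nu$.

For every $z\in Z$ we have
\begin{equation}\label{eq:fiber}
\sigma\{y\in\pi^{-1}(z)\mid\varphi(y)\le-s\}\le e^{-\chi[\varphi](z)}.
\end{equation}
This is trivial if $\chi[\varphi](z)=0$. Otherwise it is Lemma
\ref{le:line} for $u=(\varphi-\max_{\pi^{-1}(z)}\varphi)/a$ and
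$b=\chi[\varphi](z)$.

For $\varphi=-D$, equality holds in (\ref{eq:fiber}) on every fiber.
Indeed, the terms of $D$ with $j\ne i$ are constant on $\PP(kW)$. In
the remaining term $a\log(|w|^2/|\la w,v_i\ra|^2)$, $w\in kW$, we may
replace $v_i$ by its orthogonal projection to $kW$. Hence either
$D\equiv+\infty$ on the fiber, or
\begin{equation}\label{eq:restriction}
D=D(y_z)+a\,d_{y_z}\qquad{\rm on}\quad\pi^{-1}(z),
\end{equation}
where $y_z$ is the point given by that projection. In both cases
(\ref{eq:fiber}) is an equality. Integrating over $Z$ and using Theorem
\ref{th:base}, we obtain
\[
\mu\{\varphi\le-s\}\le I(\varphi)\le I(-D)=\mu\{D\ge s\}=F(s).
\]

Suppose that equality holds. Then $\chi[\varphi]=\chi[-D]$, and
(\ref{eq:fiber}) is an equality for almost every $z$. Take such a $z$.
If $\chi[\varphi](z)=0$, both $\max(\varphi,-s)$ and $\max(-D,-s)$
equal $-s$ on the fiber. If $\chi[\varphi](z)>0$, Theorem
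\ref{th:base} says that the maximum of $\varphi$ on the fiber is
$-D(y_z)$ and is attained at $y_z$. The two truncated functions then
agree on the fiber, by Lemma \ref{le:line} and (\ref{eq:restriction}).
So they agree almost everywhere on $Y$, hence everywhere. The converse
is clear.
\end{proof}

We turn to Theorem \ref{th:base}. Its proof has two ingredients. The
first shows that maxima over the fibers meet the curvature condition of
Theorem \ref{th:berndtsson}, with some room to spare. The extra room
will give the equality case.

\begin{lemm}\label{le:curvature}
There is a constant $\theta\in(0,1)$ with the following property. If
$u\in\PSH(\CC\times Y,\omega_\rho)$ is locally bounded, then
$\widehat u(t,z)=\max_{\pi^{-1}(z)}u(t,\cdot)$ belongs to
$\PSH(\CC\times Z,\theta\,\Ric(\nu))$.
\end{lemm}

\begin{proof}
By (b), $\pi^*\Ric(\nu)=\omega_{2\rho-\alpha}$. The reflection
$s_\alpha$ permutes $R^+\setminus\{\alpha\}$, and
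$s_\alpha\rho=\rho-\alpha$. For $\beta\in R^+\setminus\{\alpha\}$ we
therefore have
\[
\la2\rho-\alpha,\beta^\vee\ra
=\la\rho,\beta^\vee\ra+\la\rho,(s_\alpha\beta)^\vee\ra
>\la\rho,\beta^\vee\ra .
\]
By (a), we can choose $\theta\in(0,1)$ so that
$\theta\pi^*\Ric(\nu)-\omega_\rho$ is positive definite on
${\cal H}_o=\bigoplus_{\beta\ne\alpha}\fg_{-\beta}$. This space is
complementary to the tangent line $\fg_{-\alpha}$ of the fiber.
Translating by $K$, we get such a complement ${\cal H}_y$ at every
point $y$.

The function $\widehat u$ is upper semicontinuous because $\pi$ is
proper. Fix $(t_0,z_0)$ and choose $y_0\in\pi^{-1}(z_0)$ with
$u(t_0,y_0)=\widehat u(t_0,z_0)$. Take a local holomorphic section
$\tau$ of $\pi$ which passes through $y_0$ and is tangent there to
${\cal H}_{y_0}$. Near $z_0$,
\[
\theta\,\Ric(\nu)-\tau^*\omega_\rho
=\tau^*\big(\theta\pi^*\Ric(\nu)-\omega_\rho\big)\ge0 .
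\]
Let $h$ be a local potential of $\theta\,\Ric(\nu)$. Then
$u(t,\tau(z))+h(z)$ is plurisubharmonic near $(t_0,z_0)$. It lies below
$\widehat u+h$ and equals it at $(t_0,z_0)$. So $\widehat u+h$
satisfies the sub-mean value inequality on all sufficiently small
complex discs centered at this point. The point was arbitrary, hence
$\widehat u+h$ is plurisubharmonic.
\end{proof}

The second ingredient is the deformation of $\varphi$ into $-D$.

\begin{lemm}\label{le:family}
Let $\varphi$ be as in Theorem \ref{th:base}. There is a function
$(t,y)\mapsto\varphi_t(y)$ in $\PSH(\CC\times Y,\omega_\lambda)$ with
$\varphi_1=\varphi$ and $\varphi_0=-D$, such that $\varphi_{\zeta t}$
is a translate of $\varphi_t$ by an element of $K$ whenever
$|\zeta|=1$.
\end{lemm}

\begin{proof}
Let $\gamma:\CC^*\to G$ be the cocharacter given by the sum $H$ of the
positive coroots. It maps the unit circle into $K$, and
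$\la\beta,H\ra>0$ for $\beta\in R^+$. On $V_j$ put
\[
A_j(t)=t^{\la\varpi_j,H\ra}\gamma(t)^{-1}.
\]
This operator fixes $v_j$ and multiplies every other weight space by a
positive power of $t$. In particular $\|A_j(t)\|\le1$ for $|t|\le1$.
For $t\ne0$ define
\[
\varphi_t(gB)=\varphi(\gamma(t)^{-1}gB)
+\sum_ja_j\log\frac{|A_j(t)gv_j|^2}{|gv_j|^2}.
\]
Then $\varphi_1=\varphi$, and
$\varphi_{\zeta t}(y)=\varphi_t(\gamma(\zeta)^{-1}y)$ for $|\zeta|=1$.

The function $\Psi(g)=\varphi(gB)+\sum a_j\log|gv_j|^2$ is
plurisubharmonic on $G$, and
\begin{equation}\label{eq:lift}
\varphi_t(gB)+\sum_ja_j\log|gv_j|^2=\Psi\big(\gamma(t)^{-1}g\,\gamma(t)\big).
\end{equation}
So the family is $\omega_\lambda$-plurisubharmonic on $\CC^*\times Y$.
It is nonpositive for $0<|t|\le1$, and therefore extends uniquely to an
element of $\PSH(\CC\times Y,\omega_\lambda)$.

To identify $\varphi_0$, let $N^-$ be the unipotent radical of the
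opposite Borel subgroup. It embeds in $Y$ as the big cell. The map
$(t,g)\mapsto\gamma(t)^{-1}g\gamma(t)$ extends holomorphically to
$\CC\times N^-$ and takes the value $e$ at $t=0$. Thus both sides of
(\ref{eq:lift}) are plurisubharmonic on $\CC\times N^-$, and they must
agree at $t=0$ as well. Since $\Psi(e)=0$ and $\la gv_j,v_j\ra=1$ for
$g\in N^-$, we get $\varphi_0=-D$ on the big cell, hence on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:base}]
By (\ref{eq:largest}), the function $a^{-1}\max(\varphi_t+s,0)$ belongs
to $\PSH(\CC\times Y,\omega_\rho)$. It is locally bounded. Put
$\chi(t,z)=\chi_t(z)=\chi[\varphi_t](z)$. Lemma \ref{le:curvature}
gives
\begin{equation}\label{eq:room}
\chi\in\PSH(\CC\times Z,\theta\,\Ric(\nu)).
\end{equation}
As $\Ric(\nu)>0$, Theorem \ref{th:berndtsson} shows that
$J(t)=-\log I(\varphi_t)$ is subharmonic on $\CC$.\footnote{If $Z$ is a
point, then $J=\chi$ and Theorem \ref{th:berndtsson} is trivial.} By
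Lemma \ref{le:family}, $J$ depends only on $|t|$, so it is
nondecreasing in $|t|$. In particular $J(0)\le J(1)$, which is the
inequality $I(\varphi)\le I(-D)$.

Suppose now that $J(0)=J(1)$. Then $J$ is constant on the unit disc
$U=\{|t|<1\}$. We first show that $\chi_t=\chi_0$ for $t\in U$.

Let $\eta$ be either a smooth real function on $Z$, or the function
$\chi$ itself. Since $\theta<1$ in (\ref{eq:room}), Theorem
\ref{th:berndtsson} applies to $\chi+\delta\eta$ for all small real
$\delta$ of either sign. So
\[
J_\delta(t)=-\log\int_Ze^{-\chi_t-\delta\eta}\,d\nu
\]
is subharmonic, and so is $(J_\delta-J)/|\delta|$ on $U$. The functions
$\chi$ and $\eta$ are bounded on $U\times Z$. Hence, as
$\delta\to0^\pm$, this quotient converges uniformly on $U$ to
$\pm e^{J(0)}\int_Z\eta\,e^{-\chi_t}d\nu$. It follows that
$t\mapsto\int_Z\eta\,e^{-\chi_t}d\nu$ is a bounded harmonic function on
$U$.

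Write $p_t=e^{-\chi_t}$, and let $dA$ be normalized area on $U$. The
mean value property, for the two kinds of $\eta$, gives
\[
p_0=\int_Up_t\,dA(t)\quad{\rm a.e.\ on}\ Z,\qquad
\int_Zp_0\log p_0\,d\nu=\int_Z\int_Up_t\log p_t\,dA(t)\,d\nu .
\]
This is equality in Jensen's inequality for the strictly convex
function $p\log p$. So $\chi_t(z)=\chi_0(z)$ for almost every
$(t,z)\in U\times Z$. Both sides are quasi-plurisubharmonic, so they
agree on all of $U\times Z$.

Next take $z$ with $\chi_0(z)>0$, and let $y_z$ be the minimum point of
$D$ on the fiber, as in (\ref{eq:restriction}). For $t\in U$,
\[
\varphi_t(y_z)\le a\chi_t(z)-s=a\chi_0(z)-s=\varphi_0(y_z).
\]
The left side is subharmonic in $t$, so it is constant on $U$. Upper
semicontinuity at $t=1$ gives
\begin{equation}\label{eq:peak}
\varphi(y_z)\ge\varphi_0(y_z)=a\chi_0(z)-s .
\end{equation}
Hence $\chi_1\ge\chi_0$ on $Z$. Since $I(\varphi)=I(-D)$, these two
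functions agree almost everywhere, and so everywhere. Now
(\ref{eq:peak}) says that $y_z$ is a maximum point of $\varphi$ on its
fiber.
\end{proof}

This completes the proof of Theorem \ref{th:main}. It remains to
compute $F$ and to derive the two applications.

\begin{proof}[Proof of (\ref{eq:F})]
Let $\Lambda=\sum m_j\varpi_j$ with integers $m_j\ge0$. The tensor
product of the vectors $v_j^{\otimes m_j}$ is a unit highest weight
vector of weight $\Lambda$. By Schur orthogonality and Weyl's dimension
formula,
\[
\int_K\prod_j|\la kv_j,v_j\ra|^{2m_j}dk=\frac1{\dim V_\Lambda}
=\prod_{\beta\in R^+}
\Big(1+\frac{\la\Lambda,\beta^\vee\ra}{\la\rho,\beta^\vee\ra}\Big)^{-1}.
\]
These are also the joint moments of the random variables
\[
\exp\Big(-\sum_{\beta\in R^+}
\frac{\la\varpi_j,\beta^\vee\ra}{\la\rho,\beta^\vee\ra}\,\xi_\beta\Big),
\qquad j=1,\dots,r.
\]
A probability measure on $[0,1]^r$ is determined by its moments. So
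$D(ko)=-\sum a_j\log|\la kv_j,v_j\ra|^2$ has the law stated in
(\ref{eq:F}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:capacity}]
Let $\varphi\le0$ on $E$ and $\max_X\varphi=c>0$. Theorem
\ref{th:main} gives $F(s)=\mu(E)\le F(c)$, so $c\le s$. Thus
$M(E)\le s$. For $E=\{D_x\ge s\}$, the function $s-D_x$ shows that
equality holds.

Conversely, suppose $M(E)=s$. There are $\varphi_k\in\PSH(X,\omega)$
with maximum $0$ and $\varphi_k\le-s+1/k$ on $E$. The functions in
$\PSH(X,\omega)$ with maximum $0$ form a compact subset of $L^1$
\cite{GZ}. So there is such a function $\varphi$ with $\varphi\le-s$
almost everywhere on $E$. It gives equality in (\ref{eq:main}), hence
$\{\varphi\le-s\}=\{D_x\ge s\}$ for some $x$. This set contains $E$ up
to a null set and has the same measure.

For (\ref{eq:remez}), apply $M(E)\le s$ to
$\frac1k\log(|f|^2/\sup_E|f|^2)$ when $f\not\equiv0$. Here $\lambda$ is
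integral and $L$ is the hyperplane bundle of $X\subset\PP(V_\lambda)$.
If $v$ is a unit vector over $x$, the section $f(w)=\la w,v\ra^k$ has
$|f|^2$ proportional to $e^{-kD_x}$. It gives equality for
$E=\{D_x\ge s\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:area}]
Let $e(x)$ be a nowhere vanishing holomorphic section of the
tautological bundle over a coordinate ball $O\subset X$, so that
$\omega=dd^c\log|e|^2$. The domain
\[
\{(x,\zeta)\in O\times\CC\;\big|\;|\zeta e(x)|<1,\ \zeta e(x)\notin\Sigma\}
\]
is obtained from a pseudoconvex domain by removing a possibly empty
complex hypersurface, so it is pseudoconvex. It contains
$O\times\{0\}$. Let $R(x)$ be the radius of the largest disc centered
at $0$ in its fiber over $x$. Then $-\log R$ is plurisubharmonic
\cite[Chapter I, \S7]{Demailly}. Therefore $\varphi=-\log(R^2|e|^2)$ is
a well defined element of $\PSH(X,\omega)$.

The maximum of $\varphi$ is $s=-\log\ell^2$, and $\varphi(x)>0$ exactly
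when the line $x$ meets $\Sigma$. By Theorem \ref{th:main}, the image
of $\Sigma$ in $X$ has $\mu$-measure at least $1-F(s)$. Since
$0\notin\Sigma$, Lelong's formula \cite[Chapter III, \S5]{Demailly}
gives
\[
\frac{n!}{\pi^n}{\rm Vol}(\Sigma)=\int_\Sigma(dd^c|w|^2)^n
=\int_\Sigma(dd^c\log|w|^2)^n\ge\big(1-F(s)\big)\int_X\omega^n .
\]
The section $\{w\in{\cal C}\mid\la w,v\ra=\ell\}$ projects
biholomorphically onto $\{D_{[v]}<s\}$, so for it the last step is an
equality.
\end{proof}

\end{document}
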